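\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\id{\mathrm{id}}
\def\wh{\widehat}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Universal containers and pushouts of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Cha proved that an injectivity theorem for homologically 2-connected
  homomorphisms of groups has a universal extension to an isomorphism
  theorem, provided that the functor involved commutes with limits.
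  His proof rests on a theory of algebraic closures of groups.  We give
  a short direct proof, whose only input is that 2-connectedness is
  preserved by pushouts.  It uses no closure or localization of groups,
  and it shows that the hypothesis on limits can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Fix a subring $R$ of $\Q$.  A homomorphism of groups is
\emph{2-connected} if it is bijective on $H_1(-;R)$ and surjective on
$H_2(-;R)$.  Such homomorphisms arise on fundamental groups from
homology equivalences of spaces, and so they govern much of the algebra
of homology cobordism and concordance.  We write $\Omega^R$ for the
class of 2-connected homomorphisms with finitely generated source and
finitely presented target.

Two kinds of theorems describe what these homomorphisms preserve.  For
$R=\Z$, Stallings showed that they induce isomorphisms on the lower
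central quotients~\cite{Stallings}.  For $R=\Q$, Cochran and Harvey
showed that members of $\Omega^\Q$ induce injections on the
torsion-free derived quotients~\cite{CH1}.  Cha asked when a theorem of
the second kind extends to one of the first kind~\cite{Cha}.  In his
terminology, an \emph{I-functor} is a construction $\H$ on groups which
takes members of $\Omega^R$ to injections, and a \emph{container} of
$\H$ is a larger I-functor which takes them to isomorphisms.  His main
theorem \cite[Theorems 1.1 and 2.5]{Cha} gives a universal container
for each I-functor which commutes with limits.  We prove it without
that hypothesis.

\begin{theorem}
  \label{theorem:rough}
  Every I-functor $\H$ has a container $\wh\H$ which embeds, uniquely
  under $\H$, into every container of~$\H$.
\end{theorem}

In \cite{Cha} the container is $\H(\wh G)$, where $\wh G$ is the
localization of $G$ with respect to~$\Omega^R$.  That proof builds
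$\wh G$ from nullhomologous equations and invisible subgroups,
expresses it as the limit of a sequence of finitely presented groups,
and compares different sequences by a horseshoe-type lemma.  Other
constructions of homology localizations are available \cite{CO,Vogel},
but we know of no earlier proof of Cha's theorem which avoids them.

Our construction is
\[
\wh\H(G)=\bigcup_{(G\to P)\in\Omega^R}\H(P)
\]
for finitely presented~$G$.  Any container has to receive all the
groups $\H(P)$, so the problem is to make sense of their union.  Two
observations do this.  First, $\H(P)$ and $\H(Q)$ both embed in
$\H(P*_GQ)$.  Second, all 2-connected homomorphisms $P\to Q$ under $G$
induce the same embedding $\H(P)\to\H(Q)$, as one sees by applying the
injectivity theorem to the folding map $P*_GP\to P$.

The ingredients have precedents.  The closest is the
\emph{stabilization} of Cochran and Harvey~\cite[Section~2]{CH2}.  They
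enlarge a subgroup of $G$ by taking a union over all homomorphisms out
of $G$ in a suitable class, and they note that 2-connected
homomorphisms are closed under pushouts.  Their construction produces
universal injectivity theorems, while ours starts from an injectivity
theorem and produces an isomorphism theorem.  Our formula is an
instance of the standard colimit formula for localizing a functor by a
calculus of fractions; see \cite{GZ} and \cite[Chapter~7]{KS}.  The use
of folding maps to obtain uniqueness is also standard; see for
instance~\cite{Bousfield}.  What we add is the observation that these
tools, applied directly to $\H$, prove the whole theorem.

Section~\ref{section:containers} contains the definitions and deduces
Theorem~\ref{theorem:rough} from a proposition on pushouts.
Section~\ref{section:derived} treats the torsion-free derived
quotients.  The proposition is proved in
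Section~\ref{section:pushouts}, and this completes the proof of the
theorem.  Section~\ref{section:localizations} is a complement, in which
we recover Cha's formula $\wh\H(G)\cong\H(\wh G)$ when $\H$ commutes
with limits.

\section{I-functors and universal containers}
\label{section:containers}

We first recall the definitions of~\cite[Section~2]{Cha}.  Let $\G^R$
be the category of finitely presented groups and 2-connected
homomorphisms.  For brevity, call a homomorphism \emph{admissible} if
it lies in $\Omega^R$ or is an isomorphism.  Admissible homomorphisms
are closed under composition, and those with finitely presented source
are exactly the morphisms of~$\G^R$.

\begin{definition}
  An \emph{I-functor} $(\H,p)$ assigns a homomorphism
  $p_G\colon G\to\H(G)$ to each group $G$, and an injective
  homomorphism $\H(\alpha)\colon\H(\pi)\to\H(G)$ to each admissible
  $\alpha\colon\pi\to G$.  It may assign homomorphisms to other
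  $\alpha$ as well.  The identities
  \[
  \H(\id)=\id,\qquad \H(\beta\alpha)=\H(\beta)\H(\alpha),\qquad
  \H(\alpha)p_\pi=p_G\alpha
  \]
  are required when their terms are defined.  A \emph{morphism}
  $\sigma\colon(\H,p)\to(\F,q)$ is a natural transformation between the
  restrictions to $\G^R$ such that $\sigma_Gp_G=q_G$.  It is
  \emph{injective} if all the $\sigma_G$ are.
\end{definition}

\begin{definition}
  A \emph{container} of $\H$ is an injective morphism
  $\sigma\colon\H\to\F$ of I-functors such that $\F$ takes every member
  of $\Omega^R$ to an isomorphism.
\end{definition}

The precise form of Theorem~\ref{theorem:rough} is the following.

\begin{theorem}
  \label{theorem:main}
  Every I-functor $\H$ has a container $\tau\colon\H\to\wh\H$ which is
  universal: for each container $\sigma\colon\H\to\F$ there is exactly
  one morphism $\wh\sigma\colon\wh\H\to\F$ with $\wh\sigma\tau=\sigma$,
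  and this morphism is injective.
\end{theorem}

Given homomorphisms $\alpha\colon G\to P$ and $\beta\colon G\to Q$, not
necessarily injective, let $P*_GQ$ be their pushout, the quotient of
$P*Q$ by the relations $\alpha(g)=\beta(g)$ for $g\in G$.  We need one
fact about it, which is proved by excision in
Section~\ref{section:pushouts}.

\begin{proposition}
  \label{proposition:pushout}
  If $\alpha\in\Omega^R$ and $Q$ is finitely presented, then
  $Q\to P*_GQ$ is in~$\G^R$.
\end{proposition}

It follows that \emph{if $\alpha$ and $\beta$ are admissible, then so
are $P\to P*_GQ$ and $Q\to P*_GQ$}.  Indeed, if both are in $\Omega^R$
we apply the proposition twice.  If one of them, say $\beta$, is an
isomorphism, then the two maps are identified with $\id_P$
and~$\alpha\beta^{-1}$.

\begin{lemma}
  \label{lemma:parallel}
  Let $\H$ be an I-functor.  If $\alpha\colon G\to P$ and
  $f,g\colon P\to Q$ are admissible and $f\alpha=g\alpha$, then
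  $\H(f)=\H(g)$.
\end{lemma}

\begin{proof}
  If $\alpha$ is an isomorphism then $f=g$, so let $\alpha\in\Omega^R$.
  Then $f$, $g$ and the two canonical maps $i,j\colon P\to P*_GP$ are
  in~$\G^R$.  Define $\nabla\colon P*_GP\to P$ and $h\colon P*_GP\to Q$
  by
  \[
  \nabla i=\nabla j=\id_P,\qquad hi=f,\qquad hj=g.
  \]
  If $u$ and $vu$ are 2-connected then so is $v$, directly from the
  definition.  Taking $u=i$ shows that $\nabla$ and $h$ are in~$\G^R$.
  Now $\H(\nabla)\H(i)=\H(\nabla)\H(j)$ and $\H(\nabla)$ is injective,
  so $\H(i)=\H(j)$.  Composing with $\H(h)$ gives $\H(f)=\H(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  For any group $G$, let $I(G)$ consist of the admissible homomorphisms
  $\alpha\colon G\to P_\alpha$.  (Up to isomorphism of the target, they
  form a set.)  Write $\alpha\le\beta$ if $\beta=f\alpha$ for some
  admissible~$f$.  Pushouts show that this preorder is directed.  By
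  Lemma~\ref{lemma:parallel}, the injection
  $\H(f)\colon\H(P_\alpha)\to\H(P_\beta)$ depends only on $\alpha$
  and~$\beta$.  So we have a direct system of injections, and we put
  \[
  \wh\H(G)=\varinjlim_{\alpha\in I(G)}\H(P_\alpha).
  \]
  The canonical maps $\lambda_\alpha\colon\H(P_\alpha)\to\wh\H(G)$ are
  injective, their images cover $\wh\H(G)$, and
  $\lambda_{f\alpha}\H(f)=\lambda_\alpha$.  A compatible family of
  injections of the $\H(P_\alpha)$ into a group therefore induces an
  injection of~$\wh\H(G)$.

  In particular, an admissible $\gamma\colon\pi\to G$ induces an
  injection
  \[
  \gamma^*\colon\wh\H(G)\to\wh\H(\pi),\qquad
  \gamma^*\lambda_\alpha=\lambda_{\alpha\gamma}.
  \]
  It is onto, because for each $\beta\in I(\pi)$ the pushout of $\beta$
  and $\gamma$ gives an $\alpha\in I(G)$ with $\beta\le\alpha\gamma$.
  Define
  \[
  \wh\H(\gamma)=(\gamma^*)^{-1},\qquad \tau_G=\lambda_{\id_G},\qquad
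  \wh p_G=\tau_Gp_G.
  \]
  Since $\id^*=\id$ and $(\delta\gamma)^*=\gamma^*\delta^*$, the
  assignment $\wh\H$ is functorial.  The injections $\tau_G$ are
  natural, since
  $\gamma^*\tau_G\H(\gamma)=\lambda_\gamma\H(\gamma)=\tau_\pi$, and
  hence so is~$\wh p$.  Thus $(\wh\H,\wh p)$ is an I-functor and $\tau$
  is a container.

  Let $\sigma\colon(\H,p)\to(\F,q)$ be any container.  Let $G$ be
  finitely presented, so that every $\alpha\in I(G)$ is in~$\G^R$.
  Since $\lambda_\alpha=\wh\H(\alpha)^{-1}\tau_{P_\alpha}$, a morphism
  $\wh\sigma$ with $\wh\sigma\tau=\sigma$ must satisfy
  \begin{equation}
    \label{equation:forced}
    \wh\sigma_G\lambda_\alpha=\F(\alpha)^{-1}\sigma_{P_\alpha}
    \qquad\text{for all }\alpha\in I(G).
  \end{equation}
  This proves uniqueness.  For existence, note that the right-hand
  sides are injective.  They are compatible, because for admissible
  $f\colon P_\alpha\to Q$ we have
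  \[
  \F(f\alpha)^{-1}\sigma_Q\H(f)
  =\F(f\alpha)^{-1}\F(f)\sigma_{P_\alpha}
  =\F(\alpha)^{-1}\sigma_{P_\alpha}.
  \]
  So \eqref{equation:forced} defines an injection~$\wh\sigma_G$.  The
  case $\alpha=\id_G$ gives $\wh\sigma_G\tau_G=\sigma_G$, and hence
  $\wh\sigma_G\wh p_G=q_G$.  Finally, for $\gamma\colon\pi\to G$ in
  $\G^R$ and $\alpha\in I(G)$,
  \[
  \F(\gamma)\,\wh\sigma_\pi\,\gamma^*\lambda_\alpha
  =\F(\gamma)\F(\alpha\gamma)^{-1}\sigma_{P_\alpha}
  =\F(\alpha)^{-1}\sigma_{P_\alpha}
  =\wh\sigma_G\lambda_\alpha.
  \]
  Therefore $\F(\gamma)\wh\sigma_\pi=\wh\sigma_G\wh\H(\gamma)$, and
  $\wh\sigma$ is natural.
\end{proof}

\section{Containers of torsion-free derived quotients}
\label{section:derived}

Harvey's torsion-free derived series starts with $G_H^{(0)}=G$.  The
term $G_H^{(n+1)}$ consists of the elements of $G_H^{(n)}$ whose class
in the abelianization of $G_H^{(n)}$ is $\Z[G/G_H^{(n)}]$-torsion, and
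$G_H^{(\omega)}$ is the intersection of the finite terms.  Put
$\H_n(G)=G/G_H^{(n)}$, with $p_G$ the projection.

\begin{corollary}[{Cha \cite[Corollary~3.1]{Cha}}]
  For $R=\Q$ and every $n\le\omega$, $\H_n$ has a universal container.
\end{corollary}

\begin{proof}
  By \cite[Theorem~4.1]{CH1}, each $\pi\to G$ in $\Omega^\Q$ induces an
  injection $\H_n(\pi)\to\H_n(G)$.  Isomorphisms preserve the series,
  so $\H_n$ is an I-functor and Theorem~\ref{theorem:main} applies.
\end{proof}

The proof in \cite{Cha} also has to check that $\H_n$ \emph{commutes
with limits}.  For an I-functor $\H$ this means that, for every
sequence $G_0\to G_1\to\cdots$ in $\G^R$ with direct limit $L$, $\H$ is
defined on the maps $G_k\to L$ and the resulting map
$\varinjlim\H(G_k)\to\H(L)$ is an isomorphism.

\begin{remark}
  This condition can fail, so Theorem~\ref{theorem:main} applies to
  more I-functors than Cha's theorem does.  Let $R=\Q$, and let $\H(G)$
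  be the product of countably many copies of
  $\H_1(G)=H_1(G;\Z)/\text{torsion}$, with $p_G$ the diagonal map.
  This is an I-functor.  The sequence of doubling maps
  $\Z\to\Z\to\cdots$ has limit $\Z[\frac12]$, and the element
  $(1,\frac12,\frac14,\ldots)$ of $\H(\Z[\frac12])$ comes from no
  finite stage.
\end{remark}

\section{Pushouts of 2-connected homomorphisms}
\label{section:pushouts}

Proposition~\ref{proposition:pushout} is well known (compare
\cite[Section~3]{CH2}).  Here is a proof.

\begin{proof}[Proof of Proposition~\ref{proposition:pushout}]
  The group $D=P*_GQ$ is finitely presented, since the relations
  $\alpha(g)=\beta(g)$ are needed only for $g$ in a finite generating
  set of~$G$.

  Using mapping cylinders, choose CW complexes $Y=K(P,1)$ and
  $Z=K(Q,1)$ which meet in a subcomplex $X=K(G,1)$, with the inclusions
  inducing $\alpha$ and~$\beta$.  Let $W=Y\cup Z$.  By the long exact
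  sequence of a pair, an inclusion of connected complexes is bijective
  on $H_1(-;R)$ and surjective on $H_2(-;R)$ exactly when its relative
  $R$-homology vanishes in degrees at most~$2$.  Hence, by excision,
  \[
  H_k(W,Z;R)\cong H_k(Y,X;R)=0\qquad\text{for }k\le2.
  \]
  By van Kampen's theorem $\pi_1(W)=D$, so a complex $K=K(D,1)$ is
  obtained from $W$ by attaching cells of dimension at least~$3$.  Then
  $H_k(K,W;R)=0$ for $k\le2$.  The sequence of the triple $(K,W,Z)$
  gives $H_k(K,Z;R)=0$ for $k\le2$, so $Q\to D$ is 2-connected.
\end{proof}

\section{Containers and localizations}
\label{section:localizations}

Nothing above depends on this section.  Its purpose is to identify our
container with the one in~\cite{Cha}, again without equations over
groups.

A group $A$ is \emph{local} if $\Hom(P,A)\to\Hom(\pi,A)$ is bijective
for every $\pi\to P$ in~$\Omega^R$.  A \emph{localization} of $G$ is a
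homomorphism $i_G\colon G\to\wh G$ to a local group such that
$\Hom(\wh G,A)\to\Hom(G,A)$ is bijective for every local~$A$.  It is
unique up to a unique isomorphism.  The existence of a sequence
satisfying (2) below is proved in \cite[Section~6]{Cha}, following
Levine~\cite{Levine}.  Our argument is a countable form of the small
object argument (compare \cite{Bousfield} and \cite[Section~1]{Vogel}),
and (1) is the absorption property of a Fra\"\i ss\'e
sequence~\cite{Kubis}.

\begin{proposition}
  \label{proposition:sequence}
  For each finitely presented group $G$ there is a sequence
  $G=G_0\to G_1\to\cdots$ in $\G^R$ such that
  \begin{enumerate}
  \item for each $k$, the maps $G_k\to G_l$ with $l\ge k$ are cofinal
    in $I(G_k)$;
  \item the map $G\to\varinjlim G_k$ is a localization.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Once $G_k$ is constructed, list the members of $I(G_k)$, up to
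  isomorphism of the target, as $\alpha_{k,0},\alpha_{k,1},\ldots$;
  there are countably many.  Given $G_0\to\cdots\to G_n$, push out each
  $\alpha_{k,m}$ with $k,m\le n$ along $G_k\to G_n$.  This gives
  finitely many members of $I(G_n)$, and we let $G_n\to G_{n+1}$ be an
  upper bound for them.  Then (1) holds.

  Put $L=\varinjlim G_k$.  For local $A$ we have
  $\Hom(L,A)=\varprojlim\Hom(G_k,A)=\Hom(G,A)$, so it remains to show
  that $L$ is local.  Given $\alpha\colon\pi\to P$ in $\Omega^R$ and
  $\phi\colon\pi\to L$, we must extend $\phi$ uniquely along~$\alpha$.

  If $\pi$ is finitely presented, then $\phi$ factors through
  some~$G_k$.  By Proposition~\ref{proposition:pushout} and (1), the
  map $G_k\to L$ factors through $P*_\pi G_k$, and this gives an
  extension.  In general, write $\pi=\varinjlim\pi_n$, where $\pi_n$ is
  given by the first $n$ relators of a presentation of $\pi$ on
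  finitely many generators.  For large $n$ the composite
  $\pi_n\to\pi\to P$ is 2-connected.  Indeed, the groups
  $H_1(\pi_n;\Z)$ stabilize, being successive quotients of a finitely
  generated abelian group, and finitely many generators of the
  $R$-module $H_2(P;R)$ lift to $H_2(\pi;R)=\varinjlim H_2(\pi_n;R)$.
  So $\pi_n\to\pi\to L$ extends to $P$, and the result extends $\phi$
  because $\pi_n\to\pi$ is onto.

  Two extensions $f,g\colon P\to L$ of $\phi$ define a map
  $h\colon P*_\pi P\to L$.  The folding map $\nabla$ is in $\G^R$, as
  in Lemma~\ref{lemma:parallel}.  By the previous paragraph
  $h=\psi\nabla$ for some $\psi\colon P\to L$, and so $f=\psi=g$.
\end{proof}

\begin{corollary}
  If $\H$ commutes with limits, then there are isomorphisms
  $\theta_G\colon\wh\H(G)\to\H(\wh G)$, natural on $\G^R$, with
  $\theta_G\tau_G=\H(i_G)$.
\end{corollary}

\begin{proof}
  Take $\wh G=\varinjlim G_k$ as in
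  Proposition~\ref{proposition:sequence}.  For $\alpha\in I(G)$, let
  $e_\alpha\colon P_\alpha\to\wh G$ be the unique map with
  $e_\alpha\alpha=i_G$.  By (1), it is the limit map of a sequence
  $P_\alpha\to G_k\to G_{k+1}\to\cdots$ in $\G^R$, so $\H(e_\alpha)$ is
  defined.  Uniqueness gives $e_{f\alpha}f=e_\alpha$, so we may define
  $\theta_G$ by $\theta_G\lambda_\alpha=\H(e_\alpha)$.  In particular
  $\theta_G\tau_G=\H(i_G)$.  By cofinality $\theta_G$ is the map
  $\varinjlim\H(G_k)\to\H(\wh G)$, which is an isomorphism by
  hypothesis.

  For $\gamma\colon\pi\to G$ in $\G^R$, the map $i_G\gamma$ is a
  localization of $\pi$, so the induced map
  $\wh\gamma\colon\wh\pi\to\wh G$ is an isomorphism.  We have
  $\wh\gamma e_{\alpha\gamma}=e_\alpha$, since both sides extend
  $i_G\gamma$ along~$\alpha\gamma$.  Hence
  $\H(\wh\gamma)\theta_\pi\gamma^*=\theta_G$, which is naturality.
\end{proof}

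\end{document}
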